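\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Op}{\mathcal{O}^{+}}
\newcommand{\Hk}{\mathcal{H}^{k}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\tP}{\tilde{P}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Supports and Exponential Ergodicity of Piecewise Deterministic Markov Processes without Bracket Conditions}
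\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We consider random switching between finitely many locally Lipschitz vector fields. With no accessibility assumption, the support of every ergodic measure is given by the closure of an invariant control set. On a compact invariant control set, the embedded chain converges exponentially in total variation if and only if any two points can be steered to a common point. The continuous-time process does so if and only if they can be steered there in the same time. Both criteria fail for every modulus of continuity weaker than Lipschitz.

\section{Introduction}

This paper characterizes, by means of an associated control system, the supports of the invariant measures and the convergence in total variation of Piecewise Deterministic Markov Processes (PDMP, cf.\ Davis \cite{Davis}) that switch between vector fields $F^i$, $i\in E$. The starting point is the main theorem of Bena\"im, Colonius and Lettau \cite[Theorem 4.7]{BCL}, which concerns $C^\infty$ vector fields. If the system is locally accessible on a compact positively invariant set, every ergodic measure on that set has support $C\times E$ for an invariant control set $C$. If the Lie algebra of the $F^i$ has full rank at a point of a compact invariant control set $C$, the embedded chain converges exponentially on $C\times E$.

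We remove the hypotheses from the first statement, and we replace the hypothesis of the second by a necessary and sufficient condition. The vector fields are only assumed to be bounded and locally Lipschitz. Every ergodic measure has support $\cl C\times E$ for an invariant control set $C$ (Theorem \ref{thm:supp}). On a compact invariant control set $C$, the embedded chain converges in total variation to a unique invariant measure if and only if the reachable sets of any two points of $C$ intersect. The convergence is then uniform and exponential, and the invariant measure is equivalent to a Hausdorff measure on an open dense part of $C$ (Theorem \ref{thm:main}). In continuous time, the group generated by the durations of closed trajectories then decides between exponential convergence, weak convergence only, and periodicity (Theorem \ref{thm:cont}).

The earlier criteria known to us are sufficient conditions of full rank type. Bakhtin and Hurth \cite{BH} and Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ} use Lie brackets to produce a submersion. Bena\"im, Hurth and Strickler \cite{BHS}, following Li, Liu and Cui \cite{LLC}, obtain exponential convergence in continuous time from the weak bracket condition and a zero of an affine combination of the $F^i$. Bracket conditions also underlie the recent results of Bena\"im and Tough \cite{BT} and of Hurth and Strickler \cite{HS}. For general state space models, Meyn and Tweedie \cite[Chapter 7]{MT} and Shirikyan \cite{Shi} derive ergodicity from controllability under smoothness assumptions. Gissler, Durmus and Auger \cite{GDA} allow locally Lipschitz maps, but require that every element of a Clarke Jacobian has full rank. The use of control sets, and the idea behind Theorem \ref{thm:supp}, come from the theory of degenerate diffusions (Arnold and Kliemann \cite{AK}, Kliemann \cite{Kl}). There, too, periodicity can occur when the strong bracket condition fails (Ichihara and Kunita \cite{IK}).

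The technical difficulty is that neither the constant rank theorem nor Sard's theorem is available for Lipschitz maps. Montanari and Morbidelli \cite{MM} left open whether the orbits of Lipschitz vector fields are manifolds. We do not settle that question. Instead we run Krener's maximal rank argument \cite{Kr} with currents in place of submanifolds. This produces a local first integral of the control system with values in a space of currents, and that is enough for a Doeblin minorization.

The results are optimal in two further respects. The criteria are false for every modulus of continuity weaker than Lipschitz (Proposition \ref{prop:sharp}). And on a compact invariant control set where they fail, uniqueness of the invariant measure can depend on the switching rates, so no condition on the control system characterizes it (Example \ref{ex:rates}). We give no criterion for the existence of an invariant measure on a noncompact invariant control set. This also depends on the rates, cf.\ Bena\"im and Lobry \cite{BL}.

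Section \ref{sec:control} develops the control theory, and Section \ref{sec:pdmp} turns it into lower bounds for transition probabilities. Section \ref{sec:inv} treats the supports and the embedded chain, Section \ref{sec:cont} the continuous-time process, and Section \ref{sec:ex} the examples.

\medskip
\noindent\textbf{Notation.} We write $I=[0,1]$, $\cl$ for the closure, $\Hk$ for the $k$-dimensional Hausdorff measure and $\#$ for the counting measure on $E$. Invariant measures are probability measures, and ergodic means extremal. A measure is concentrated on a set if the set contains a Borel set of full measure. The total variation distance is $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$.

\section{Controllability properties}\label{sec:control}

Let $E=\{0,\dots,m\}$ and let $F^i$, $i\in E$, be bounded, locally Lipschitz vector fields on $\R^d$ with flows $\Phi^i_t$. The associated control system is
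\begin{equation}\label{CS}
\dot x=\sum_{i\in E}v_i(t)F^i(x),\qquad v\in\mathcal V,
\end{equation}
where $\mathcal V$ consists of the measurable functions from $\R_+$ to the unit simplex of $\R^{m+1}$. Its solutions are denoted by $\varphi(t,x,v)$. A control is \emph{simple} if it is piecewise constant with values in the vertices of the simplex. The metric
\[
\varrho(v,v')=\sup_{t\ge0}e^{-t}\Big|\int_0^t(v-v')\,ds\Big|
\]
induces the weak$^*$ topology on $\mathcal V$. It is standard that $\mathcal V$ is compact, that the simple controls are dense, and that $\varphi$ is continuous (cf.\ Colonius and Kliemann \cite[Chapter 4]{CK}).

Give $\W=\R_+\times\mathcal V$ the maximum metric. For $\alpha=(t,v)\in\W$ put $|\alpha|=t$ and $g_\alpha=\varphi(t,\cdot,v)$, and call $\alpha$ simple if $v$ is. Each $g_\alpha$ is a homeomorphism of $\R^d$. The maps $g_\alpha^{\pm1}$ depend continuously on $\alpha$ and are Lipschitz on bounded sets, uniformly for bounded $|\alpha|$. For simple $\alpha$, the map $g_\alpha$ has the form
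\[
\Phi^\bi_\bu=\Phi^{i_n}_{u_n}\circ\dots\circ\Phi^{i_1}_{u_1}
\]
with a \emph{word} $\bi\in E^n$ and \emph{durations} $\bu\in\R^n_+$.

The sets of points $g_\alpha(x)$ with $|\alpha|=t$, with $|\alpha|\le T$, and with arbitrary $\alpha$ are denoted by $\Op_t(x)$, $\Op_{\le T}(x)$ and $\Op(x)$. The first two are compact. We put $\Op(A)=\bigcup_{x\in A}\Op(x)$ and call $A$ positively invariant if $\Op(A)\subset A$.

\begin{definition}[\cite{BCL,CK}]
A \emph{control set} is a nonvoid set $D$ which is maximal with the following two properties: from each $x\in D$ some trajectory stays in $D$ forever, and $D\subset\cl\Op(x)$ for each $x\in D$. A control set $C$ is \emph{invariant} if $\cl\Op(x)=\cl C$ for all $x\in C$.
\end{definition}

Distinct control sets are disjoint. The compact invariant control sets are the nonvoid compact sets $C$ with $\cl\Op(x)=C$ for all $x\in C$. By Zorn's lemma, every nonvoid compact positively invariant set contains one.

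A Lipschitz map $\psi:I^k\to\R^d$ defines a current $[\psi]$, which assigns the number $\int_{I^k}\psi^*\omega$ to each smooth compactly supported $k$-form $\omega$. For $k=0$ this is a Dirac mass, and $\partial I^0=\emptyset$. We use four standard facts, cf.\ Federer \cite[4.1.14, 4.1.25]{Fed}.
\begin{enumerate}
\item[(C1)] $\supp[\psi]\subset\psi(I^k)$. If an open set $W$ meets $\supp[\psi]$, then $0<\Hk(W\cap\supp[\psi])<\infty$.
\item[(C2)] If $\psi_n\to\psi$ uniformly with bounded Lipschitz constants, then $[\psi_n](\omega)\to[\psi](\omega)$ for all $\omega$.
\item[(C3)] If $H:I\times I^k\to\R^d$ is Lipschitz and $[H]=0$, then $[H(0,\cdot)]=[H(1,\cdot)]$ outside $H(I\times\partial I^k)$.
\item[(C4)] If $g$ is a locally bi-Lipschitz homeomorphism of $\R^d$, then $\supp[g\circ\psi]=g(\supp[\psi])$.
\end{enumerate}
Here (C1) holds because, by the area formula, $[\psi]$ is a vector measure absolutely continuous with respect to $\Hk$. Property (C3) is Stokes' theorem, and (C4) follows by pushing forward with $g$ and $g^{-1}$.

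\begin{definition}
A \emph{$k$-family} $f$ consists of maps $f_w=\Phi^\bi_{a(w)}$, $w\in I^k$, where $\bi\in E^n$ and $a:I^k\to\R^n_+$ is affine. We write $f^x(w)=f_w(x)$. The \emph{rank} $k(x)\in\{0,\dots,d\}$ is the largest $k$ such that $[f^x]\ne0$ for some $k$-family $f$.

A \emph{sheet} of dimension $k=k(x)$ issuing from $x$ is a nonvoid set $S=W\cap\supp[f^x]$, where $f$ is a $k$-family and $W$ is an open set disjoint from $f^x(\partial I^k)$.
\end{definition}

For $C^1$ vector fields, $k(x)$ is the maximal rank of the maps $\bu\mapsto\Phi^\bi_\bu(x)$. By (C1), a sheet issuing from $x$ lies in $\Op(x)$ and has positive finite $\Hk$-measure. Sheets issue from every point, since $f^x(\partial I^k)$ is a compact $\Hk$-null set. By (C4), $g_\beta(S)$ is a sheet whenever $S$ is a sheet and $\beta$ is simple.

\begin{lemma}\label{lem:rank}
The rank is lower semicontinuous, and $k(y)\le k(x)$ for $y\in\cl\Op(x)$. In particular, it is constant on every control set.
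\end{lemma}

\begin{proof}
By (C2), the set $\{y\mid[f^y]\ne0\}$ is open, which gives semicontinuity. Hence for $y\in\cl\Op(x)$ there is a simple $\alpha$ with $k(g_\alpha x)\ge k(y)$. If $f$ is a $k$-family, so is $w\mapsto f_w\circ g_\alpha$. Therefore $k(x)\ge k(g_\alpha x)$.
\end{proof}

The next lemma takes the place of the constant rank theorem.

\begin{lemma}\label{lem:rigid}
Let $k(x)\le k$, let $f$ be a $k$-family, and put $\psi_{\alpha,\beta}(w)=g_\beta(f_w(g_\alpha x))$. Let $B$ be an open ball with $\cl B\cap\psi_{\alpha,\beta}(\partial I^k)=\emptyset$. Then $[\psi_{\alpha',\beta'}]=[\psi_{\alpha,\beta}]$ on $B$ for all $(\alpha',\beta')$ near $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ such that $\psi_{\alpha',\beta'}(\partial I^k)$ misses $B$ whenever $\alpha',\beta'$ are within $3\varepsilon$ of $\alpha,\beta$. Let $\alpha_0=(t_0,v_0)$ and $\alpha_1=(t_1,v_1)$ be simple and within $\varepsilon$ of $\alpha=(t,v)$. Let $v^s$ equal $v_1$ on $[0,s)$ and $v_0$ on $[s,\infty)$. Splitting the integral in the definition of $\varrho$ at $s$ gives $\varrho(v^s,v)<3\varepsilon$.

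Deform $g_{\alpha_0}$ into $g_{\alpha_1}$, first through $g_{(t_0,v^s)}$ for $0\le s\le t_0$, and then through $g_{(s,v_1)}$ for $s$ between $t_0$ and $t_1$. This path splits into finitely many pieces, on each of which the word is fixed and the durations are affine in $s$. Join two simple elements $\beta_0,\beta_1$ within $\varepsilon$ of $\beta$ in the same way.

We obtain a finite chain of homotopies from $\psi_{\alpha_0,\beta_0}$ to $\psi_{\alpha_1,\beta_1}$, each mapping $I\times\partial I^k$ outside $B$. Each has the form $h^x$ for a $(k+1)$-family $h$, and $[h^x]=0$ because $k(x)\le k$. By (C3), $[\psi_{\alpha_0,\beta_0}]=[\psi_{\alpha_1,\beta_1}]$ on $B$. Simple elements are dense, so (C2) completes the proof.
\end{proof}

A \emph{chart} at $q$ is a triple $(f,B,U)$ consisting of a $k$-family $f$ with $k=k(q)$, an open ball $B$ and an open neighborhood $U$ of $q$, such that for all $y\in U$
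\[
\cl B\cap f^y(\partial I^k)=\emptyset\qquad\text{and}\qquad\tau(y):=[f^y]\big|_B\ne0.
\]
By (C1) and (C2), every $k$-family with $[f^q]\neq0$ is part of a chart. The set $S(y):=B\cap\supp[f^y]$ depends only on $\tau(y)$. Since $k(y)\ge k$ on $U$, it is a sheet whenever $k(y)\le k$. Part (i) below says that $\tau$ is a first integral.

\begin{proposition}\label{prop:sheets}
(i) Let $(f,B,U)$ be a chart at $q$ and $k(x)\le k(q)$. Then $\alpha\mapsto\tau(g_\alpha x)$ is locally constant on the open set $\{\alpha\mid g_\alpha x\in U\}$. In particular, $\tau$ takes only countably many values on $U\cap\Op(x)$. The level sets of $\tau$ are closed in $U$.

(ii) Let $S$ be a sheet, $q\in S$ and $\beta\in\W$. There is an open ball $B$ around $g_\beta q$ with $g_{\beta'}(S)\cap B=g_\beta(S)\cap B$ for all $\beta'$ near $\beta$. Moreover, $\Op(S)$ is the union of countably many sheets $g_\beta(S)$ with $\beta$ simple.

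(iii) Let $M\subset\R^d$ and suppose that there are $p$ and $T$ with $p\in\Op_{\le T}(y)$ for all $y\in M$. Then $S\cap M$ is open in $M$ for every sheet $S$.
\end{proposition}

\begin{proof}
(i) Apply Lemma \ref{lem:rigid} with $|\beta|=0$. Countability follows since $\W$ is separable, and closedness follows from (C2).

(ii) Write $S=W\cap\supp[f^x]$ and choose $B$ with $\cl B\subset g_\beta(W)$. For $\beta'$ near $\beta$ we have $B\subset g_{\beta'}(W)$, so (C4) gives $g_{\beta'}(S)\cap B=\supp[g_{\beta'}\circ f^x]\cap B$. By Lemma \ref{lem:rigid} with $|\alpha|=0$, this set does not depend on $\beta'$ near $\beta$. Consequently there is a simple $\beta''$ with $g_{\beta'}q'\in g_{\beta''}(S)$ for all $(q',\beta')$ in a neighborhood of $(q,\beta)$ in $S\times\W$. Countably many such neighborhoods cover $S\times\W$.

(iii) Otherwise there are $y_n\in M\setminus S$ converging to some $q\in S$. Choose $\beta_n$ with $|\beta_n|\le T$ and $g_{\beta_n}y_n=p$. Along a subsequence $\beta_n\to\beta$, and then $g_\beta q=p$. By (ii), $p\in g_{\beta_n}(S)$ for large $n$. Injectivity of $g_{\beta_n}$ gives the contradiction $y_n\in S$.
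\end{proof}

\begin{theorem}\label{thm:struct}
For a compact invariant control set $C$ of rank $k$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Op(x)\cap\Op(y)\ne\emptyset$ for all $x,y\in C$.
\item[(b)] For some $x\in C$, the set $\Op(x)$ has nonvoid interior relative to $C$.
\item[(c)] $\Hk(C)<\infty$.
\item[(d)] The \emph{core} $C^\circ:=\bigcap_{x\in C}\Op(x)$ is nonvoid.
\end{enumerate}
In this case we call $C$ \emph{confluent}. The core is then open and dense in $C$. For each $p\in C^\circ$ one has $\Op(p)=C^\circ$, and there is $T$ with $p\in\Op_{\le T}(y)$ for all $y\in C$.
\end{theorem}

\begin{proof}
Clearly (d) implies (a). Each of (a), (b) and (c) implies that
\begin{equation}\label{star}
\text{there is a countable }X\subset C\text{ with }\Op(y)\cap\Op(X)\ne\emptyset\text{ for all }y\in C.
\end{equation}
For (a) and (b), take $X=\{x\}$. For (c), take a countable $X$ which maximizes $\Hk(\Op(X))$, and recall that $\Hk(\Op(y))>0$ for all $y\in C$. It remains to deduce all assertions from \eqref{star}.

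Take a chart $(f,B,U)$ at a point of $C$. By Proposition \ref{prop:sheets}(i), $\tau$ takes countably many values $\tau_1,\tau_2,\dots$ on $U\cap\Op(X)$. Every $y\in C$ can be steered into $\Op(X)$, and from there into $U$. So $g_\alpha y\in U$ and $\tau(g_\alpha y)=\tau_n$ for some $\alpha$ and $n$. By local constancy, $\alpha$ can be taken from a fixed countable dense subset of $\W$. Thus $C$ is a countable union of locally closed sets
\[
\{y\in C\mid g_\alpha y\in U,\ \tau(g_\alpha y)=\tau_n\}.
\]
By Baire's theorem, one of them contains a nonvoid set $V$ which is open in $C$. The sheet $S=S(g_\alpha y)$ is the same for all $y\in V$, and it lies in $f^{g_\alpha y}(I^k)$. By continuity and compactness, $V$ can be reached from all points of $C$ in bounded time. Hence there is $T$ with $S\subset\Op_{\le T}(y)$ for all $y\in C$. This proves (d).

By Proposition \ref{prop:sheets}(iii), every sheet contained in $C$ is open in $C$. This gives (b). Each point of $C$ has a neighborhood in $C$ which some bi-Lipschitz map $g_\alpha$ sends into $S$, and (c) follows by compactness. Finally, $C^\circ$ is positively invariant, so $C^\circ=\Op(p)$ for each $p\in C^\circ$, and $C^\circ$ is dense. By Proposition \ref{prop:sheets}(ii), $C^\circ=\Op(S)$ is a union of sheets, hence open in $C$. Every $p\in C^\circ$ is reached in bounded time via a fixed point of $S$.
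\end{proof}

\begin{remark}
Local accessibility at one point $x\in C$, and in particular the Lie algebra rank condition at $x$, gives $\Op(x)$ interior points in $\R^d$. Thus the hypotheses of \cite{BCL} imply (b). A confluent set, however, may have empty interior and may be nowhere locally accessible (Example \ref{ex:tori}).
\end{remark}

\section{Piecewise Deterministic Markov Processes}\label{sec:pdmp}

We use the construction of \cite{BLMZ,BCL}. Let $Q(x)=(Q(x,i,j))_{i,j\in E}$ be an irreducible aperiodic stochastic matrix depending continuously on $x\in\R^d$. Let $T_0=0$ and let $T_1<T_2<\dots$ be the jump times of a Poisson process of intensity $\lambda>0$. The embedded chain $\tilde Z_n=(\tilde X_n,\tilde Y_n)$ is defined by
\[
\tilde X_{n+1}=\Phi^{\tilde Y_n}_{T_{n+1}-T_n}(\tilde X_n),
\]
with $\tilde Y_{n+1}$ drawn from $Q(\tilde X_{n+1},\tilde Y_n,\cdot)$. The continuous-time process is $Z_t=(X_t,Y_t)=(\Phi^{\tilde Y_n}_{t-T_n}(\tilde X_n),\tilde Y_n)$ for $T_n\le t<T_{n+1}$. The transition kernels $\tP$ and $P_t$ are Feller, that is, they preserve bounded continuous functions. Every path of $X$ is a trajectory of \eqref{CS}.

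For $\bi\in E^n$, $\bu\in\R_+^n$ and $j\in E$, put $x_0=x$, $x_l=\Phi^{i_l}_{u_l}(x_{l-1})$, $i_{n+1}=j$ and
\[
\pi_j(x,\bi,\bu)=\prod_{l=1}^nQ(x_l,i_l,i_{l+1}).
\]
This function is continuous in $(x,\bu)$, and
\begin{equation}\label{kernel}
\tP^n((x,i),A\times\{j\})=\sum_{\bi:\,i_1=i}\int_{\R^n_+}1_A(\Phi^\bi_\bu x)\,\pi_j(x,\bi,\bu)\,\lambda^ne^{-\lambda(u_1+\dots+u_n)}\,d\bu.
\end{equation}
All high powers of $Q(y)$ have positive entries. Hence, given $x$, $(\bi,\bu)$ and $i,j\in E$, we can insert letters of duration zero so that the word starts with $i$, has any prescribed sufficiently large length, and satisfies $\pi_j>0$ at $x$. This does not change the map $\Phi^\bi_\bu$, and we call it \emph{padding}. The device, and the next lemma, are essentially taken from \cite{BLMZ,BCL}.

\begin{lemma}\label{lem:access}
Let $V$ be open, and let $K$ be compact with $\Op(x)\cap V\ne\emptyset$ for all $x\in K$. Then there are $N$ and $c>0$ with $\tP^N((x,i),V\times\{j\})\ge c$ for all $x\in K$ and $i,j\in E$.
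\end{lemma}

\begin{proof}
The functions $\tP^n(\cdot,V\times\{j\})$ are lower semicontinuous, so the sets
\[
G_n=\{y\mid\tP^n((y,i),V\times\{j\})>0\text{ for all }i,j\}
\]
are open. They increase with $n$, since a short first step stays in $G_n$. By density of simple controls, padding and \eqref{kernel}, they cover $K$. Thus $K\subset G_N$ for some $N$, and semicontinuity gives $c$.
\end{proof}

The following proposition links the sheets to the process.

\begin{proposition}\label{prop:minor}
Let $q\in\R^d$ and $k=k(q)$. There is a chart $(f,B,U)$ at $q$ with the following property. Let $k(x)\le k$, $y\in U\cap\Op(x)$ and $i\in E$. Then for every sufficiently large $n$ there is $c>0$ with
\[
\tP^n((x,i),\cdot)\ge c\,\nu_y,\qquad\text{where }\nu_y:=\Hk|_{S(y)}\otimes\delta_0.
\]
\end{proposition}

\begin{proof}
Take a $k$-family $f$ with $[f^q]\ne0$. For each $w\in I^k$, the word of $f_w$ can be padded so that it starts with $0$ and $\pi_0>0$ at $q$. The same padding works for nearby $w$. Cut $I^k$ into cubes so small that one padding works on each. The corresponding currents add up to $[f^q]$, so one of them is nonzero. After rescaling that cube we may assume that $f_w=\Phi^\bi_{a(w)}$ with $\bi\in E^r$, $i_1=0$ and $\pi_0(q,\bi,a(w))>0$ for all $w\in I^k$.

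Choose a chart $(f,B,U)$ with $U$ small and bounded, and choose $\eta>0$ small. Put $\Omega=a(I^k)+[0,\eta]^r$. We can arrange that $\pi_0(y,\bi,\bu)$ has a positive lower bound for $y\in U$ and $\bu\in\Omega$, and that the maps
\[
\psi_b(w)=\Phi^\bi_{a(w)+b}(y),\qquad y\in U,\ b\in[0,\eta]^r,
\]
send $\partial I^k$ outside $B$. Let $L$ be a common Lipschitz constant of these maps.

Let $y\in U$ with $k(y)\le k$. The homotopy $(s,w)\mapsto\psi_{sb}(w)$ comes from a $(k+1)$-family, so $[\psi_b]=\tau(y)$ on $B$ by (C3). Hence $S(y)\subset\psi_b(I^k)$, and for every Borel set $A$
\[
\Hk(A\cap S(y))\le L^k\int_{I^k}1_A(\psi_b(w))\,dw.
\]
Integrate over $b$ and substitute $\bu=a(w)+b$ for fixed $w$. This gives
\[
\eta^r\,\Hk(A\cap S(y))\le L^k\int_\Omega1_A(\Phi^\bi_\bu y)\,d\bu.
\]
By \eqref{kernel}, there is $c_0>0$ such that
\begin{equation}\label{local}
\tP^r((y,0),\cdot)\ge c_0\,\nu_y\qquad\text{for all }y\in U\text{ with }k(y)\le k.
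\end{equation}

Now let $x,y,i$ be as in the statement. By Proposition \ref{prop:sheets}(i), there is a simple $\alpha$ with $g_\alpha x\in U$ and $\tau(g_\alpha x)=\tau(y)$. Pad its word to any large length $n'$, so that it starts with $i$ and $\pi_0>0$ at $x$. By the same proposition, all nearby durations lead to points $y'\in U$ with $\tau(y')=\tau(y)$. These points satisfy $k(y')\le k$ by Lemma \ref{lem:rank}. So with positive probability $\tilde Z_{n'}=(y',0)$ for such a point $y'$. The Markov property and \eqref{local} give the assertion for $n=n'+r$.
\end{proof}

\section{Invariant measures and their supports}\label{sec:inv}

We first determine the supports. No accessibility is needed, and compactness is used only in (iii).

\begin{theorem}\label{thm:supp}
The following holds for $(\tilde Z_n)$ and for $(Z_t)$.

(i) For every ergodic measure $\mu$ there is a unique invariant control set $C$ such that $\mu$ is concentrated on $C\times E$. One has $\supp\mu=\cl C\times E$.

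(ii) The support of every invariant measure is $D\times E$, where $D$ is the closure of a union of invariant control sets.

(iii) If $C$ is a compact invariant control set, there is an ergodic measure on $C\times E$, and every invariant measure on $C\times E$ has support $C\times E$.
\end{theorem}

\begin{proof}
Let $\mu$ be invariant, $(x,i)\in\supp\mu$ and $j\in E$, and let $V$ be an open set meeting $\Op(x)$. By Lemma \ref{lem:access}, the chain started in $(x,i)$ is in $V\times\{j\}$ with positive probability at some fixed time. By Fubini's theorem, the same is true for $(Z_t)$. The Feller property extends this to initial points near $(x,i)$, so $\mu(V\times\{j\})>0$. Hence $\supp\mu=D\times E$ with $D$ closed and positively invariant. Together with the Krylov--Bogolyubov theorem, this proves (iii).

(i) Let $\mu$ be ergodic, and let $V$ be an open set meeting $D$. The set $D_V=\{x\mid\Op(x)\cap V=\emptyset\}$ is closed and positively invariant. So the restriction of $\mu$ to $D_V\times E$ is invariant, and its mass is $0$ or $1$. Since $D_V$ misses $V$, the mass is $0$. Letting $V$ run through a countable base, we find that $\mu$ is concentrated on $D_0\times E$, where
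\[
D_0=\{x\in D\mid\cl\Op(x)=D\}.
\]
Let $C$ be the set of points from which some trajectory stays in $D_0$ forever. For $\mu$-almost every initial point, the process is almost surely in $D_0\times E$ at all integer times. A point of $D$ which can be steered into $D_0$ belongs to $D_0$, so the whole path of $X$ stays in $D_0$. Thus $\mu$ is concentrated on $C\times E$, and $\cl C=D$.

The set $C$ has the two properties in the definition of a control set, and $\cl\Op(x)=\cl C$ for $x\in C$. Suppose that $C'\supset C$ also has the two properties. Then $C'\subset D$, and $\cl\Op(y)\supset\cl C=D$ for $y\in C'$. So $C'\subset D_0$, and the first property gives $C'\subset C$. Hence $C$ is an invariant control set. It is unique because control sets are disjoint.

(ii) This follows from (i) and the ergodic decomposition.
\end{proof}

Next we decide which ergodic measures are limits in total variation. The control set need not be closed or bounded.

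\begin{theorem}\label{thm:erg}
Let $\mu$ be an ergodic measure of $(\tilde Z_n)$, and let its invariant control set $C$ have rank $k$.

(i) If $\mu(\Op(x)\times E)=0$ for all $x\in C$, then $\tP^n(z,\cdot)$ is singular with respect to $\mu$ for all $z\in C\times E$ and all $n$.

(ii) If $\mu(\Op(x)\times E)>0$ for some $x\in C$, then $\|\tP^n(z,\cdot)-\mu\|\to0$ for $\mu$-almost all $z$. Moreover, there is a $k$-dimensional sheet $S\subset\Op(x)$ such that $\mu$ is equivalent to $\Hk|_{\Op(S)}\otimes\#$.

(iii) If $\Op(x)$ has nonvoid interior relative to $\cl C$ for some $x\in C$, then case (ii) occurs, and $\mu$ is the only invariant measure concentrated on $C\times E$.
\end{theorem}

\begin{proof}
(i) The measure $\tP^n((x,i),\cdot)$ is concentrated on $\Op(x)\times E$.

(ii) Let $\mu'$ be the marginal of $\mu$ on $\R^d$. Choose $q\in C$ in the support of $\mu'|_{\Op(x)}$, and take the chart of Proposition \ref{prop:minor} at $q$. Since $\tau$ takes countably many values on $U\cap\Op(x)$, it is constant on a compact set $K\subset U\cap\Op(x)$ with $\mu'(K)>0$. Put $S=S(y)$ and $\nu=\nu_y$ for $y\in K$.

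Let $G$ be the $\sigma$-compact set of points of $\cl C$ which can be steered into $K$. The set $\cl C\setminus G$ is positively invariant and misses $K$, so $\mu'(G)=1$. All points of $\cl C$ have rank at most $k$. By Proposition \ref{prop:minor}, for every $z\in G\times E$ and all large $n$, the measure $\tP^n(z,\cdot)$ dominates a positive multiple of $\nu$. Hence $\nu\ll\mu$, and the chain is $\nu$-irreducible and aperiodic on an absorbing subset of $G\times E$ of full measure. An irreducible aperiodic chain with an invariant probability measure converges to it in total variation from almost every point \cite[Theorem 13.3.4]{MT}. This proves the first assertion.

Put $\bar\nu=\sum_{n\ge0}2^{-n}\nu\tP^n$. Then $\bar\nu\ll\mu$ by invariance. Conversely, let $\bar\nu(A)=0$. The absorbing set $\{z\mid\tP^n(z,A)=0\text{ for all }n\}$ has full $\nu$-measure. It therefore has positive, hence full, $\mu$-measure, and so $\mu(A)=0$. Thus $\mu$ is equivalent to $\bar\nu$. The maps $\Phi^\bi_\bu$ are locally bi-Lipschitz, so \eqref{kernel} gives $\bar\nu\ll\Hk|_{\Op(S)}\otimes\#$.

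Finally, let $A\subset\Op(S)$ with $\Hk(A)>0$, and let $j\in E$. By Proposition \ref{prop:sheets}(ii), there are $q'\in S$ and $(\bi,\bu)$ such that $A\cap\Phi^\bi_\bu(S)$ has positive measure in every neighborhood of $\Phi^\bi_\bu q'$. By padding, assume that $\bi\in E^n$ starts with $0$ and $\pi_j(q',\bi,\bu)>0$. Choose a relatively open $S'\subset S$ containing $q'$ such that $\pi_j(\cdot,\bi,\bu')>0$ on $S'$ for $\bu'$ near $\bu$. Proposition \ref{prop:sheets}(ii), applied to the sheet $S'$, shows that $\Hk(A\cap\Phi^\bi_{\bu'}(S'))>0$ for all $\bu'$ near $\bu$. By \eqref{kernel} and Fubini's theorem, $\nu\tP^n(A\times\{j\})>0$.

(iii) The relative interior $V$ of $\Op(x)$ has positive $\mu'$-measure by Theorem \ref{thm:supp}, so we are in case (ii). Take the chart of Proposition \ref{prop:minor} at a point of $V\cap C$. By Proposition \ref{prop:sheets}(i) and Baire's theorem, $\tau$ is constant on a nonvoid relatively open subset of $U\cap V$. This subset can be reached from every point of $C$. As in (ii), one nonzero measure $\nu$ is then absolutely continuous with respect to every ergodic measure concentrated on $C\times E$. Distinct ergodic measures are mutually singular, so there is only one. The ergodic decomposition completes the proof.
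\end{proof}

We come to the main result for the embedded chain. The criterion does not involve $Q$ or $\lambda$.

\begin{theorem}\label{thm:main}
Let $C$ be a compact invariant control set of rank $k$.

(i) If $C$ is confluent, then $(\tilde Z_n)$ has a unique invariant measure $\mu$ on $C\times E$. It is equivalent to $\Hk|_{C^\circ}\otimes\#$, and there are $c>0$ and $\rho<1$ with
\[
\|\tP^n(z,\cdot)-\mu\|\le c\rho^n\qquad\text{for all }z\in C\times E,\ n\in\mathbb N.
\]

(ii) If $C$ is not confluent, there are $z,z'\in C\times E$ such that $\|\tP^n(z,\cdot)-\tP^n(z',\cdot)\|=1$ for all $n$, and $\|P_t(z,\cdot)-P_t(z',\cdot)\|=1$ for all $t$.
\end{theorem}

\begin{proof}
(i) Fix $p\in C^\circ$, take the chart of Proposition \ref{prop:minor} at $p$, and let $\nu$ be $\nu_p$ normalized to mass one. By that proposition, the sets
\[
\{x\in C\mid\tP^n((x,0),\cdot)\ge\nu/l\},\qquad n,l\geq1,
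\]
cover $C$. They are closed by the Feller property, so one of them has nonvoid interior in $C$. Lemma \ref{lem:access} now yields $N$ and $c_0>0$ with
\begin{equation}\label{doeblin}
\tP^N(z,\cdot)\ge c_0\,\nu\qquad\text{for all }z\in C\times E.
\end{equation}
This Doeblin condition gives uniqueness and $\|\tP^n(z,\cdot)-\mu\|\le(1-c_0)^{\lfloor n/N\rfloor}$. The set $\Op(p)=C^\circ$ is open in $C$, so Theorem \ref{thm:erg}(ii) applies with $x=p$. Its sheet $S\subset C^\circ$ satisfies $\Op(S)=C^\circ$.

(ii) Take two points of $C$ with disjoint reachable sets.
\end{proof}

On a larger state space we obtain the exact condition which replaces local accessibility.

\begin{theorem}\label{thm:M}
For a nonvoid compact positively invariant set $M$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every compact invariant control set in $M$ contains a point $x$ such that $\Op(x)$ has nonvoid interior relative to $M$.
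\item[(b)] The chain has finitely many ergodic measures on $M\times E$, and $\tP^n(z,\cdot)$ converges in total variation, uniformly in $z\in M\times E$.
\end{enumerate}
In this case $M$ contains finitely many compact invariant control sets $C_1,\dots,C_l$. Each $C_r\times E$ is the support of exactly one ergodic measure $\mu_r$, and there are no other ergodic measures on $M\times E$. If $h_r(z)$ is the probability of entering $C_r\times E$, then $\tP^n(z,\cdot)$ converges to $\sum_rh_r(z)\mu_r$ at a uniform exponential rate.
\end{theorem}

\begin{proof}
Assume (a). Each compact invariant control set $C\subset M$ is confluent and has nonvoid interior $V_C$ relative to $M$. The sets $\{y\in M\mid\Op(y)\cap V_C\ne\emptyset\}$ are open in $M$. They cover $M$, since each $\cl\Op(y)$ contains some $C$. The set belonging to $C$ meets no other compact invariant control set. By compactness there are only finitely many, say $C_1,\dots,C_l$. By Lemma \ref{lem:access} and positive invariance, $\mathbb P_z[\tilde X_n\notin\bigcup_rC_r]$ decays exponentially, uniformly in $z$. Apply the Markov property at time $\lfloor n/2\rfloor$ and Theorem \ref{thm:main}(i). This gives the exponential convergence, and the other assertions follow from it.

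Assume (b), and denote the limit by $\mu_z$. It is invariant, and by the Feller property it is weakly continuous in $z$. The invariant measures span a finite-dimensional space, so $\mu_z$ is also continuous in total variation. Let $C\subset M$ be a compact invariant control set. For continuous $h$, the continuous function $u(z)=\mu_z(h)$ satisfies $\tP u=u$. Applying Lemma \ref{lem:access} at a maximum point shows that $u$ is constant on $C\times E$. So $\mu_z$ is constant there, and $C$ is confluent by Theorem \ref{thm:main}(ii).

Since $\mu_z(C\times E)=1$ for $z\in C\times E$, there are $n$ and an open neighborhood $M'$ of $C$ in $M$ with $\tP^n((y,0),C\times E)>1/2$ for $y\in M'$. Choose $T$ with $\mathbb P[T_n>T]<1/2$. Then every $y\in M'$ can be steered into $C$ within time $T$, and hence to a fixed $p\in C^\circ$ in bounded time. By Proposition \ref{prop:sheets}(iii), every sheet issuing from a point of $C$ is open in $M$. This proves (a).
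\end{proof}

\section{The continuous-time process}\label{sec:cont}

By Theorem \ref{thm:main}(ii), convergence in total variation requires confluence. So let $C$ be a confluent compact invariant control set. Fix $p\in C^\circ$ and put, for $x\in C$,
\[
\Tc(x)=\{t\ge0\mid p\in\Op_t(x)\},\qquad\Pi=\Tc(p)-\Tc(p).
\]
The sets $\Tc(x)$ are nonvoid and closed. The set $\Tc(p)$ is an additive semigroup containing positive numbers, so $\Pi$ is a nontrivial subgroup of $\R$. We call it the \emph{period group}. It does not depend on $p$, since a closed trajectory through another point of $C^\circ$ can be joined to $p$ by a fixed round trip. If $y\in\Op_r(p)$, then $r+\Tc(y)\subset\Tc(p)$. Hence for $y\in C^\circ$ the set $\Tc(y)$ lies in a single coset of $\Pi$.

We apply the previous sections to the \emph{extended system}, with vector fields $(F^i,1)$ on $\R^d\times\R$ and the same $Q$. Its embedded chain is $(\tilde X_n,s+T_n,\tilde Y_n)$. Its rank at $(x,s)$ does not depend on $s$. By Lemma \ref{lem:rank}, the rank at $(y,0)$ is at most the rank at nearby points, and hence at most the rank at $(x,0)$ if $y\in\cl\Op(x)$. So the rank is constant on $C\times\R$.

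\begin{lemma}\label{lem:period}
(i) $\Pi=\R$ if and only if for all $x,y\in C$ there is $t$ with $\Op_t(x)\cap\Op_t(y)\ne\emptyset$.

(ii) If $\Pi\ne\R$, then no set $\Tc(x)$, $x\in C$, has an accumulation point. In particular, $\Pi$ is countable.
\end{lemma}

\begin{proof}
(i) Let $\Pi=\R$, $s\in\Tc(x)$ and $s'\in\Tc(y)$. Write $s-s'=b'-b$ with $b,b'\in\Tc(p)$. Then both points reach $p$ at time $s+b$. Conversely, let $a>0$ and $y\in\Op_a(p)$. If $p$ and $y$ reach a common point $q$ at time $t$, and $r\in\Tc(q)$, then $t+r$ and $a+t+r$ belong to $\Tc(p)$. So $a\in\Pi$.

(ii) Suppose that $t_n\in\Tc(x)$ converge to $t$ and that $t_n\ne t$. Choose $\alpha_n$ with $|\alpha_n|=t_n$ and $g_{\alpha_n}x=p$. We may assume that $\alpha_n$ converges. Take a chart $(f,B,U)$ of the extended system at $(p,t)$. By Proposition \ref{prop:sheets}(i), applied to the initial point $(x,0)$, we have $\tau(p,t_n)=\tau(p,t)$ for large $n$. The closed set $\Sigma=\supp[f^{(p,t)}]$ therefore satisfies
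\[
\big(\Sigma+(0,t_n-t)\big)\cap B=\Sigma\cap B\neq\emptyset.
\]
Iterate these small translations inside $B$ and let $n\to\infty$. It follows that $\Sigma$ contains a segment $\{q\}\times J$. So $q\in\Op_s(p)$ for all $s$ in an interval. Returning from $q$ to $p$, we see that $\Tc(p)$ contains an interval, whence $\Pi=\R$.
\end{proof}

The last step in the proof of the next lemma is a version of the zero-two law of Ornstein and Sucheston \cite{OS}.

\begin{lemma}\label{lem:02}
Put $\Delta_a(t)=\sup_{z\in C\times E}\|P_{t+a}(z,\cdot)-P_t(z,\cdot)\|$. If $a\in\Pi$ and $a>0$, then $\Delta_a(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The function $d_t(z)=\|P_{t+a}(z,\cdot)-P_t(z,\cdot)\|$ is nonincreasing in $t$ and lower semicontinuous in $z$. Let $z=(x,i)$ and $s\in\Tc(x)$, and write $a=b-b'$ with $b,b'\in\Tc(p)$. In the extended system, $(p,s+b)$ can be reached from both $(x,0)$ and $(x,a)$. By Proposition \ref{prop:minor}, for some $n$ the laws of $(\tilde X_n,T_n,\tilde Y_n)$ and $(\tilde X_n,a+T_n,\tilde Y_n)$ under $\mathbb P_z$ dominate a common nonzero measure $\hat\nu$ with bounded support. By the strong Markov property at $T_n$, for large $t$ both $P_{t+a}(z,\cdot)$ and $P_t(z,\cdot)$ dominate
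\[
\int P_{t+a-r}((y,j),\cdot)\,\hat\nu(dy,dr,dj).
\]
So $d_t(z)<1$ for large $t$.

With $N,c_0,\nu$ from \eqref{doeblin}, choose $t_1$ such that $c_1:=\int(1-d_{t_1})\,d\nu>0$. Put $c=c_0c_1/2$, choose $t_2$ with $\mathbb P[T_N>t_2]\le c$, and let $t_0=t_1+t_2$. The strong Markov property at $T_N$ gives
\[
1-d_{t_0}(z)\ge\mathbb E_z\big[(1-d_{t_1}(\tilde Z_N))1_{\{T_N\le t_2\}}\big]\ge c.
\]
Hence $\kappa_z=P_{t_0}(z,\cdot)\wedge P_{t_0+a}(z,\cdot)$ has mass at least $c$ for all $z\in C\times E$.

Let $\Delta$ be the limit of $\Delta_a(t)$. Fix $n\in\mathbb N$ and $\varepsilon>0$, choose $t_*$ with $\Delta_a(t_*)\le\Delta+\varepsilon$, and put $t=t_*+n(t_0+a)$. Choose a measurable $h:C\times E\to[0,1]$ with $\sup(P_{t+a}h-P_th)\ge\Delta-\varepsilon$. For $s\ge t_*$, the functions
\[
e_s=\Delta+\varepsilon-(P_{s+a}h-P_sh)
\]
are nonnegative and satisfy $P_re_s=e_{s+r}$. Put $\sigma_l=\sum_{r=0}^le_{t-lt_0-ra}$ for $0\le l\le n$. For $l<n$ we have
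\[
\sigma_l(z)\ge\kappa_z\Big(\sum_{r=0}^le_{t-(l+1)t_0-ra}\Big)\qquad\text{and}\qquad\sigma_l(z)\ge e_{t-l(t_0+a)}(z)\ge\kappa_z\big(e_{t-(l+1)(t_0+a)}\big).
\]
Adding gives $2\inf\sigma_l\ge c\inf\sigma_{l+1}$. Since $\inf\sigma_0\le2\varepsilon$, we get $\inf\sigma_n\le2\varepsilon(2/c)^n$. On the other hand, the sum $\sigma_n$ telescopes, so $\sigma_n\ge(n+1)\Delta-1$. Letting $\varepsilon\to0$ and then $n\to\infty$ shows that $\Delta=0$.
\end{proof}

\begin{theorem}\label{thm:cont}
Let $C$ be a confluent compact invariant control set. Then $(Z_t)$ has a unique invariant measure $\mu$ on $C\times E$, and exactly one of the following cases occurs.

(i) $\Pi=\R$. Then there are $c,\gamma>0$ with $\|P_t(z,\cdot)-\mu\|\le ce^{-\gamma t}$ for all $z\in C\times E$ and $t\ge0$.

(ii) $\Pi$ is countable and dense. Then $P_th\to\mu(h)$ uniformly on $C\times E$ for every continuous $h$.

(iii) $\Pi=\theta\Z$ with $\theta>0$. Then there is a continuous map $\chi$ from $C$ to the unit circle with $\chi(X_t)=e^{2\pi\mathrm it/\theta}\chi(X_0)$. For no $z\in C\times E$ does $P_t(z,\cdot)$ converge weakly.

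In cases (ii) and (iii), $P_t(z,\cdot)$ is singular with respect to $\mu$ for all $z\in C\times E$ and all $t$.

Consequently, on an arbitrary compact invariant control set, $(Z_t)$ converges in total variation from all points to the same limit if and only if any two points can be steered to a common point in the same time. The convergence is then uniform and exponential.
\end{theorem}

\begin{proof}
The three cases are exhaustive by Lemma \ref{lem:period}(ii). Let $R=\int_0^\infty e^{-t}P_t\,dt$. Let $\tP_{\lambda+1}$ be the kernel \eqref{kernel} with intensity $\lambda+1$, and take $N,\nu$ from \eqref{doeblin} for this kernel. For $z\in C\times E$ and some $c>0$,
\[
R(z,\cdot)\ge\mathbb E_z\big[e^{-T_N}R(\tilde Z_N,\cdot)\big]=\Big(\frac{\lambda}{\lambda+1}\Big)^N\tP_{\lambda+1}^NR(z,\cdot)\ge c\,\nu R.
\]
So $R$ has a unique invariant measure $\mu$ on $C\times E$, and $\|R^n(z,\cdot)-\mu\|\le(1-c)^n$. Since $R$ commutes with $P_t$, the measure $\mu$ is also the unique invariant measure of $(Z_t)$. We have $R^n=\int P_a\,\gamma_n(da)$ with a Gamma distribution $\gamma_n$. Hence, for continuous $h:C\times E\to[0,1]$,
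\begin{equation}\label{average}
\|P_th-\mu(h)\|_\infty\le\int\|P_{t+a}h-P_th\|_\infty\,\gamma_n(da)+(1-c)^n.
\end{equation}

(i) The integrand is at most $\Delta_a(t)$, which is lower semicontinuous in $a$ and tends to $0$ by Lemma \ref{lem:02}. By dominated convergence, $\sup_z\|P_t(z,\cdot)-\mu\|\to0$. The rate is exponential because $\sup_{z,z'}\|P_t(z,\cdot)-P_t(z',\cdot)\|$ is submultiplicative in $t$.

(ii) The integrand in \eqref{average} tends to $0$ for $a$ in a dense subset of $\R_+$. It is continuous in $a$, uniformly in $t$, because $\|P_sh-h\|_\infty\to0$ as $s\to0$. So it tends to $0$ for all $a$, and the assertion follows from \eqref{average}.

(iii) For $y\in C^\circ$, the number $\chi(y)=e^{-2\pi\mathrm is/\theta}$ does not depend on the choice of $s\in\Tc(y)$, and
\begin{equation}\label{chi}
\chi(g_\beta y)=e^{2\pi\mathrm i|\beta|/\theta}\chi(y)\qquad\text{for all }\beta\in\W.
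\end{equation}
The function $\chi$ is continuous on $C^\circ$, since $s$ can be chosen bounded and the relation $s\in\Tc(y)$ is closed. For $x\in C$ choose $\beta$ with $g_\beta x\in C^\circ$. Then \eqref{chi} defines a continuous extension of $\chi$ near $x$. As $C^\circ$ is dense, these extensions agree and \eqref{chi} holds on $C$. Thus $P_t\chi=e^{2\pi\mathrm it/\theta}\chi$, which does not converge at any point.

Now let $\Pi\ne\R$ and suppose that $\delta:=\mu(\Op_t(x)\times E)>0$ for some $x\in C$ and $t\ge0$. By invariance, $\mu(\Op_s(x)\times E)\ge\delta$ for all $s\ge t$. If $\Op_s(x)$ meets $\Op_{s'}(x)$, then $s-s'\in\Tc(x)-\Tc(x)$, and this set is countable by Lemma \ref{lem:period}(ii). So infinitely many of the sets $\Op_s(x)$, $s\ge t$, are pairwise disjoint, which is impossible. Hence $\delta=0$, and the singularity follows.

In the last assertion, necessity holds because $P_t((x,i),\cdot)$ is concentrated on $\Op_t(x)\times E$. Sufficiency follows from (i) and Lemma \ref{lem:period}(i).
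\end{proof}

We note two simple tests. The first is a bracket-free form of the criterion in \cite{BHS}, restricted to convex combinations. The second is a counterpart of the topological conditions for strong accessibility of analytic systems in Sussmann and Jurdjevic \cite{SJ}.

\begin{corollary}\label{cor:tests}
On a confluent compact invariant control set $C$, the process $(Z_t)$ converges exponentially in total variation in each of the following cases.

(i) A convex combination of the $F^i$ vanishes at some point of $C$.

(ii) Some closed trajectory of positive duration in $C^\circ$ is contractible in $C^\circ$. This holds in particular if $C^\circ$ is simply connected.
\end{corollary}

\begin{proof}
(i) If the zero is $x$, then $\Tc(x)$ contains a half-line, so $\Pi=\R$ by Lemma \ref{lem:period}(ii).

(ii) Suppose that $\Pi\ne\R$. By Baire's theorem, $K=\Op_{\le T}(p)$ has interior in $C$ for large $T$. Enlarge $T$ so that $\Tc(y)$ meets $[0,T]$ for all $y\in C$. Consider the compact set
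\[
\Lambda=\{(y,s)\in K\times[0,T]\mid s\in\Tc(y)\}.
\]
Two times in the same fiber of $\Lambda$ differ by a difference of elements of the finite set $\Tc(p)\cap[0,2T]$. Cutting $[0,T]$ into short intervals, we write $\Lambda$ as a finite union of graphs of continuous functions with closed domains. One of these functions, say $s$, is defined on a nonvoid open subset $V$ of $C$. For $y_0\in C^\circ$ choose $\beta$ with $g_\beta y_0\in V$. Then $y\mapsto|\beta|+s(g_\beta y)$ is a continuous selection of $\Tc(y)$ near $y_0$.

Let $H$ be a continuous map of the closed disc into $C^\circ$ which traces the closed trajectory on the boundary. Two local selections, composed with $H$, differ by a continuous function with values in the countable group $\Pi$. This difference is locally constant. Since the disc is simply connected, there is a continuous real function $\sigma$ on it with $\sigma(\zeta)\in\Tc(H(\zeta))+\Pi$. Along the trajectory, the sum of $\sigma$ and the elapsed time stays in one coset of $\Pi$, so it is constant. This is impossible, because $\sigma$ returns to its initial value after a positive time.
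\end{proof}

\section{Examples}\label{sec:ex}

The examples live on tori $\T^n=\R^n/\Z^n$ with $E=\{0,1\}$. To fit them into our setting, embed the torus in a Euclidean space and extend the data.

\begin{example}\label{ex:tori}
On $\T^3$ let $F^0=(1,0,0)$ and $F^1=(0,a(x_1),b(x_1))$, where $a$ and $b$ are nonzero Lipschitz functions with disjoint supports. Near each point one coordinate is constant along all trajectories, so the system is nowhere locally accessible. But every point can be steered to every other point, and $F^1$ has a zero. Hence both processes converge exponentially in total variation.

On $\T^2$ let $F^0=(1,0)$ and $F^1=(0,1/\sigma)$ with $\sigma>0$. Then $\Pi=\Z+\sigma\Z$. This gives case (ii) of Theorem \ref{thm:cont} for irrational $\sigma$, and case (iii) for rational $\sigma$.
\end{example}

The Lipschitz condition cannot be relaxed at all. The construction adapts Katok's foliation, as described by Milnor \cite{Mil}.

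\begin{proposition}\label{prop:sharp}
Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing with $\omega(\delta)/\delta\to\infty$ as $\delta\to0$. There are uniquely integrable vector fields $F^0,F^1$ on $\T^2$, with modulus of continuity $O(\omega)$, which have the following properties.

(i) Every point can be steered to every other point, and any two points can be steered to a common point in the same time.

(ii) Let $Q\equiv1/2$, and let $\mu$ be any probability measure on $\T^2\times E$. Then for Lebesgue-almost every $z$, all the measures $\tP^n(z,\cdot)$ and $P_t(z,\cdot)$ are singular with respect to $\mu$.
\end{proposition}

\begin{proof}
Let $\mathcal N\subset\mathbb N$ be infinite, and let $N(n)$ be the number of its elements in $[1,n]$. For $s\in[1/4,3/4]$ consider a random number in $[0,1]$ with independent binary digits. Its $n$th digit is $0$ with probability $s$ if $n\in\mathcal N$, and with probability $1/2$ otherwise. Its distribution function $h_s$ defines a homeomorphism of the circle.

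Let $J$ be a dyadic interval of generation $n$, put $N=N(n)$, and let $r$ be the number of its zero digits with index in $\mathcal N$. Then $h_s(J)$ has length
\[
\ell_J(s)=2^{N-n}s^r(1-s)^{N-r}\le(3/4)^n,\qquad\text{and}\quad|\ell_J'|\le4N\ell_J,\quad|\ell_J''|\le16N^2\ell_J.
\]
Up to its endpoints, each subinterval of $[0,1]$ is a union of nonoverlapping dyadic intervals, at most two of each generation. Hence $h_s(a)$ is $C^2$ in $s$ with uniformly bounded derivatives. The function $\xi(s,y)=(\partial_sh_s)(h_s^{-1}(y))$ vanishes at $y=0$ and $y=1$, and for every $n$
\[
|\xi(s,y)-\xi(s,y')|\le4N(n)|y-y'|+\sum_{l>n}8l(3/4)^l.
\]
Moreover, for $y'=h_{s'}(h_s^{-1}(y))$, both $y'-y$ and $\xi(s',y')-\xi(s,y)$ are $O(|s-s'|)$. Taking $n=\lceil K\log(1/\delta)\rceil$ with a large absolute constant $K$, we find that $\xi$ has modulus of continuity $O(\delta(1+N(n)))$. This is $O(\delta\log(1/\delta))$, so Osgood's uniqueness criterion applies. It is $O(\omega(\delta))$ if $\mathcal N$ is sparse enough.

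Put $s(x)=\frac12+\varepsilon\sin2\pi x$ and
\[
F^0(x,y)=(2+\sin2\pi y)\,\big(1,\ s'(x)\xi(s(x),y)\big),\qquad F^1(x,y)=\big(s'(y)\xi(s(y),x),\ 1\big).
\]
The orbits of $F^0$ are the closed curves $y=h_{s(x)}(a)$. The orbits of $F^1$ are their mirror images in the diagonal. For small $\varepsilon$, the slopes of the $F^0$-orbits are at most $1/2$ in absolute value, and their periods are not all equal.

(i) Every $F^0$-orbit meets every $F^1$-orbit exactly once, which gives the first assertion. Go once around the $F^1$-orbit of a point $p$, inserting one full turn around an $F^0$-orbit. The durations of these closed trajectories fill an interval. The argument of Lemma \ref{lem:period}(i), which uses no regularity, gives the second assertion.

(ii) Let $G_0$ be the set of points $(x,h_{s(x)}(a))$ such that the zeros have asymptotic frequency $s(x)$ among the digits of $a$ with index in $\mathcal N$. Let $G_1$ be its mirror image. An $F^i$-orbit contains at most two points of $G_i$. We claim that almost every point of an $F^{1-i}$-orbit $\Gamma$ belongs to $G_i$. By symmetry, let $i=0$.

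Let $\Gamma_J$ be the arc of $\Gamma$ on which $a\in J$, and let $|\Gamma_J|$ be its length in the coordinate $y$. The bound on the slopes gives $|\Gamma_J|\le\frac43\ell_J(s(x))$ for every $(x,y)\in\Gamma_J$. Suppose that $|r/N-s(x)|>\delta$ at some point of $\Gamma_J$. Then Hoeffding's inequality yields
\[
|\Gamma_J|\le\tfrac43\,2^{N-n}\binom Nr^{-1}e^{-2N\delta^2}.
\]
There are $2^{n-N}\binom Nr$ intervals of generation $n$ with a given $r$. So these arcs have total length at most $\frac43(N+1)e^{-2N\delta^2}$. The Borel--Cantelli lemma along $n\in\mathcal N$ proves the claim.

The holding times in each index are exponential. By the claim, almost surely every switch from $1-i$ to $i$ takes place in $G_i$. Call an $F^{1-i}$-orbit a parent of an $F^i$-orbit if they meet in $G_i$. Each orbit has at most two parents, hence countably many ancestors, among which we count the orbit itself. Associate to a state with index $i$ the $F^i$-orbit through it. Let $A$ be the set of pairs $(z,z')$ such that the orbit of $z$ is an ancestor of the orbit of $z'$. This set is analytic, hence universally measurable. For each $z'$, the section $\{z\mid(z,z')\in A\}$ is a countable union of curves and so is Lebesgue null. By Fubini's theorem, $\mu\{z'\mid(z,z')\in A\}=0$ for almost every $z$. But the process started in $z$ almost surely never leaves this set.
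\end{proof}

Finally, confluence cannot be replaced by a weaker condition on the control system that would characterize uniqueness. Dependence of uniqueness on the rates was observed in \cite{BLMZ}. The next example shows that it occurs within one compact invariant control set. The idea of measures carried by a single orbit of a rotation comes from random walks in random environment, cf.\ Conze and Guivarc'h \cite{CG}.

\begin{example}\label{ex:rates}
On $\T^2$ let $F^0=e=(1,\sigma)$ with $\sigma$ irrational, and let $F^1=-e$. Then $\T^2$ is a compact invariant control set of rank one which is not confluent. Take $\lambda=4$, $Q(x,0,1)=(2+h(x))/4$ and $Q(x,1,0)=1/2$, where $h$ is continuous and $|h|\le1$. The switching rates of $(Z_t)$ are $2+h$ and $2$.

Let $h=0$. The Fourier coefficients $c_0,c_1$ of the two components of an invariant measure at a frequency $\kappa\ne0$ satisfy
\[
(\mathrm i\zeta-2)c_0+2c_1=0,\qquad2c_0-(\mathrm i\zeta+2)c_1=0,\qquad\zeta=2\pi\kappa\cdot e.
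\]
The determinant is $\zeta^2\ne0$, so the invariant measure is unique.

Now choose $\kappa_n\in(2\Z)^2$ with $\zeta_n=2\pi\kappa_n\cdot e\in[4^{-n},2\cdot4^{-n}]$, and put $h(x)=\sum_{n\ge1}2^{-n}\sin(2\pi\kappa_n\cdot x)$. Then
\[
H(t):=\int_0^th(se)\,ds=\sum_{n\geq1}2^{-n}\,\frac{1-\cos\zeta_nt}{\zeta_n}\ge c|t|^{1/2}\qquad\text{for }|t|\ge1,
\]
as one sees from the term with $4^{n-1}\le|t|\le4^n$. So $\rho=e^{-H}$ is integrable, and $\rho'=-h(te)\rho$. Therefore the pair $(\rho,\rho)$ solves the stationary forward equations
\[
-\rho_0'-(2+h)\rho_0+2\rho_1=0,\qquad\rho_1'+(2+h)\rho_0-2\rho_1=0
\]
on the line $t\mapsto te$. After normalization it defines an invariant measure concentrated on that line. Since $h$ is invariant under translation by $(1/2,0)$, the translate of this measure is invariant too, and it is concentrated on a different line. So the invariant measure is not unique.
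\end{example}

\begin{thebibliography}{99}
\bibitem{AK} L. Arnold and W. Kliemann, \emph{On unique ergodicity for degenerate diffusions}, Stochastics 21 (1987), 41--61.
\bibitem{BH} Y. Bakhtin and T. Hurth, \emph{Invariant densities for dynamical systems with random switching}, Nonlinearity 25 (2012), 2937--2952.
\bibitem{BCL} M. Bena\"im, F. Colonius and R. Lettau, \emph{Supports of invariant measures for piecewise deterministic Markov processes}, Nonlinearity 30 (2017); arXiv:1604.06219.
\bibitem{BHS} M. Bena\"im, T. Hurth and E. Strickler, \emph{A user-friendly condition for exponential ergodicity in randomly switched environments}, Electron. Commun. Probab. 23 (2018); arXiv:1803.03456.
\bibitem{BLMZ} M. Bena\"im, S. Le Borgne, F. Malrieu and P.-A. Zitt, \emph{Qualitative properties of certain piecewise deterministic Markov processes}, Ann. Inst. H. Poincar\'e Probab. Statist. 51 (2015), 1040--1075.
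\bibitem{BL} M. Bena\"im and C. Lobry, \emph{Lotka--Volterra with randomly fluctuating environments or ``how switching between beneficial environments can make survival harder''}, Ann. Appl. Probab. 26 (2016), 3754--3785.
\bibitem{BT} M. Bena\"im and O. Tough, \emph{On invariant distributions of Feller Markov chains with applications to dynamical systems with random switching}, arXiv:2310.17543.
\bibitem{CK} F. Colonius and W. Kliemann, \emph{The Dynamics of Control}, Birkh\"auser, 2000.
\bibitem{CG} J.-P. Conze and Y. Guivarc'h, \emph{Marches en milieu al\'eatoire et mesures quasi-invariantes pour un syst\`eme dynamique}, Colloq. Math. 84/85 (2000), 457--480.
\bibitem{Davis} M. H. A. Davis, \emph{Markov Models and Optimization}, Chapman \& Hall, 1993.
\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{GDA} A. Gissler, A. Durmus and A. Auger, \emph{On the irreducibility and convergence of a class of nonsmooth nonlinear state-space models on manifolds and their applications to zeroth-order optimization}, arXiv:2402.06447.
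\bibitem{HS} T. Hurth and E. Strickler, \emph{Ergodicity and regularity properties of ODEs with semi-Markov switching}, arXiv:2509.25936.
\bibitem{IK} K. Ichihara and H. Kunita, \emph{A classification of the second order degenerate elliptic operators and its probabilistic characterization}, Z. Wahrsch. Verw. Gebiete 30 (1974), 235--254.
\bibitem{Kl} W. Kliemann, \emph{Recurrence and invariant measures for degenerate diffusions}, Ann. Probab. 15 (1987), 690--707.
\bibitem{Kr} A. J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control 12 (1974), 43--52.
\bibitem{LLC} D. Li, S. Liu and J. Cui, \emph{Threshold dynamics and ergodicity of an SIRS epidemic model with Markovian switching}, J. Differential Equations 263 (2017), 8873--8915.
\bibitem{MT} S. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.
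\bibitem{Mil} J. Milnor, \emph{Fubini foiled: Katok's paradoxical example in measure theory}, Math. Intelligencer 19 (1997), no. 2, 30--32.
\bibitem{MM} A. Montanari and D. Morbidelli, \emph{A Frobenius-type theorem for singular Lipschitz distributions}, J. Math. Anal. Appl. 399 (2013); arXiv:1110.4519.
\bibitem{OS} D. Ornstein and L. Sucheston, \emph{An operator theorem on $L_1$ convergence to zero with applications to Markov kernels}, Ann. Math. Statist. 41 (1970), 1631--1639.
\bibitem{Shi} A. Shirikyan, \emph{Controllability implies mixing I. Convergence in the total variation metric}, Russian Math. Surveys 72 (2017); arXiv:1803.01892.
\bibitem{SJ} H. J. Sussmann and V. Jurdjevic, \emph{Controllability of nonlinear systems}, J. Differential Equations 12 (1972), 95--116.
\end{thebibliography}

\end{document}
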